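\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{GACconjecture}{Generalized Andrews-Curtis conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GACC}[1]{\operatorname{GACC}#1}
\newcommand{\GACCw}{\operatorname{GACC}1_{n>w}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gab}{G_{ab}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
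\newcommand{\fp}{\mathfrak p}

\title[Andrews-Curtis conjectures for linear groups]{On Andrews-Curtis conjectures for linear groups over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Andrews-Curtis conjecture has been extended to finitely generated groups by Borovik, Lubotzky and Myasnikov, and in another way by Burns and Macedo\'nska. The first extension was recently disproved by means of a continuous family of representations. We prove that it holds nevertheless for $\SL_d(\Z[x_1,\dots,x_k])$, for all $d\ge 3$ and $k\ge 0$, although it fails for quotients of these groups. This is an Andrews-Curtis counterpart of the Quillen-Suslin theorem. We also prove that, for every finitely generated commutative ring $R$, the elementary group $E_d(R)$ satisfies the second extension, and that no group between $E_d(R)$ and $\GL_d(R)$, taken as a quotient of a free group, can detect a counterexample to the original conjecture. Finally, we answer a question of Guyot by exhibiting a group for which the first extension fails for tuples of minimal length only.
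\end{abstract}

\maketitle

\section{Introduction}

According to the conjecture of Andrews and Curtis \cite{AC65} ($\AC$ conjecture), Nielsen transformations and conjugations suffice to turn any $n$ normal generators of the free group $F_n$ into a basis. A standard way to test it is to ask the same question in quotients of $F_n$. This is understood for finite groups \cite{BLM05} and for soluble groups \cite{Mya84, BO12, Guy18}. The present article treats the groups of invertible $d\times d$ matrices, $d\ge 3$, which contain the elementary matrices over a commutative ring. Its main results are Theorems \ref{ThPolynomial} and \ref{ThRank}. Corollary \ref{CorQuestion} answers a question raised in \cite{Guy18}. The $\AC$ conjecture itself is not settled here.

Let us fix the vocabulary, which is that of \cite{Guy18}. The \emph{rank} $\rk(G)$ of a group $G$ is its least number of generators, and its \emph{weight} $w(G)$ is its least number of normal generators. A \emph{(normally) generating $n$-vector} of $G$ is an element $\gb=(g_1,\dots,g_n)$ of $G^n$ whose components (normally) generate $G$. Two $n$-vectors are \emph{$\AC$-equivalent} if one passes from the first to the second by finitely many replacements of a component $g_i$ with $g_i^{-1}$, with $g_jg_i$ for some $j\ne i$, or with a conjugate of $g_i$. If no conjugation is needed, they are \emph{Nielsen equivalent}. An \emph{$\M$-transformation} multiplies one component by an element of the normal closure of the others. It preserves the $\AC$-class. We write $\Gab$ for the abelianization of $G$.

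\begin{GACconjecture}[$\GACC{1}$, \cite{BLM05}]
A finitely generated group $G$ satisfies $\GACC{1}$ if, for each $n\ge\max(w(G),2)$, the $\AC$-class of a normally generating $n$-vector of $G$ is determined by the $\AC$-class of its image in $\Gab$.
\end{GACconjecture}

This holds for finite groups \cite{BLM05}, for groups whose maximal subgroups are normal \cite{Myr16} and for soluble groups \cite{Guy18}. Each of these groups has only finitely many maximal normal subgroups with non-Abelian quotient. On the other hand, Sadofschi Costa \cite{SC26} has just shown that $\GACC{1}$ fails for the free product of two copies of the figure-eight knot group. His invariant is a degree attached to a family of representations in $\operatorname{SU}(2)$. This raises two questions. Can $\GACC{1}$ hold for groups with arbitrarily large families of representations? Can groups which violate $\GACC{1}$ for such a reason be used to disprove the $\AC$ conjecture? We answer both questions for linear groups containing the elementary matrices.

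All rings are commutative, unital and non-zero, and $\dim$ is the Krull dimension. We fix $d\ge 3$. The group $E_d(R)$ is the subgroup of $\GL_d(R)$ generated by the elementary matrices $e_{ij}(a)$, with $i\neq j$ and $a\in R$. It is perfect and has weight one. It is finitely generated if the ring $R$ is. By a theorem of Suslin \cite{Sus77}, it equals $\SL_d(R)$ when $R=\Z[x_1,\dots,x_k]$.

\begin{theorem}\label{ThPolynomial}
The group $\SL_d(\Z[x_1,\dots,x_k])$ satisfies $\GACC{1}$ for every $k\ge0$. More generally, let $A$ be a Noetherian ring and let $n\ge 2$ be such that
$$n(d^2-1)\ge \dim A+2.$$
Then, for every $k\ge 0$, the normally generating $n$-vectors of $E_d(A[x_1,\dots,x_k])$ form a single $\AC$-class.
\end{theorem}

The point is that $k$ does not occur in the hypothesis. Every finitely generated group $E_d(R)$ is a quotient of some $\SL_d(\Z[x_1,\dots,x_k])$, so that the latter groups play the part of free groups in this setting. We shall see in Proposition \ref{PropSharp} that their quotients need not satisfy $\GACC{1}$.

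A group $G$ is a quotient of $F_n$ exactly when $n\ge\rk(G)$. This is therefore the range which matters for the $\AC$ conjecture. In this range no hypothesis on the ring is needed.

\begin{theorem}\label{ThRank}
Let $R$ be a ring and let $G$ be a finitely generated group such that $E_d(R)\le G\le \GL_d(R)$. Let $n\ge\rk(G)$. Then two normally generating $n$-vectors of $G$ are $\AC$-equivalent as soon as their images in $\Gab$ are.
\end{theorem}

\begin{corollary}\label{CorFree}
For $G$ as in Theorem \ref{ThRank}, an epimorphism $F_n\twoheadrightarrow G$ sends all normally generating $n$-vectors of $F_n$ into one $\AC$-class.
\end{corollary}

The second generalization concerns $n=\rk(G)$ only. The \emph{recalcitrance} of a normally generating $n$-vector is the least number of $\M$-transformations which turn it into a generating vector, and $\rec(G)$ is the supremum of these numbers \cite{BHKM99}.

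\begin{GACconjecture}[$\GACC{2}$, \cite{BM93}]
A group of finite rank $n$ satisfies $\GACC{2}$ if none of its normally generating $n$-vectors has infinite recalcitrance.
\end{GACconjecture}

The map $G\to\Gab$ is \emph{coessential} if, for all $n\ge\rk(G)$, each generating $n$-vector of $\Gab$ is the image of a generating $n$-vector of $G$. For soluble groups, this condition is equivalent to $\GACC{2}$ \cite{BO12, Guy18}. The same criterion applies to our groups.

\begin{corollary}\label{CorRecalcitrance}
A group $G$ as in Theorem \ref{ThRank} satisfies $\GACC{2}$ if and only if $G\to\Gab$ is coessential. If $R$ is a finitely generated ring, then $G=E_d(R)$ satisfies $\GACC{2}$ and $\rec(G)\le 3\rk(G)+11$.
\end{corollary}

Theorem \ref{ThRank} comes from a bound on $\dim R$ in terms of $\rk(G)$, combined with the next result. The latter is also the first step towards Theorem \ref{ThPolynomial}.

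\begin{theorem}\label{ThStable}
Let $R$ be a Noetherian ring and let $E_d(R)\le G\le\GL_d(R)$. Let $n\ge2$ be such that $n(d^2-1)\ge\dim R+2$. Then two normally generating $n$-vectors of $G$ which are congruent modulo $E_d(R)$ are related by at most $3n+11$ $\M$-transformations.
\end{theorem}

The coefficient $d^2-1$ is exactly what our proof of Theorem \ref{ThRank} requires. It cannot be improved, and the constant $2$ is within $1$ of the optimum.

\begin{proposition}\label{PropSharp}
For every $n\ge2$ there is a finitely generated ring $R\supset\Z[1/6]$ with $\dim R\le n(d^2-1)$ such that $E_d(R)$ has two normally generating $n$-vectors which are not $\AC$-equivalent.
\end{proposition}

Thus $\GACC{1}$ does not pass to quotients, and it does not follow from $\GACC{2}$. Since $\GACC{2}$ does not follow from $\GACC{1}$ either \cite{Guy18}, the two properties are independent.

Following \cite{Guy18}, we say that $G$ satisfies $\GACCw$ if its normally generating $n$-vectors form a single $\AC$-class for each $n>w(G)$. Guyot observes that $\GACC{1}$ implies $\GACCw$ and leaves the converse open. The converse is false.

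\begin{corollary}\label{CorQuestion}
There is a finitely generated group of weight $2$ which satisfies $\GACCw$ but not $\GACC{1}$.
\end{corollary}

Our arguments are modelled on the theory of unimodular rows. We attach to a normally generating $n$-vector a unimodular row of length $n(d^2-1)$. Theorem \ref{ThStable} then corresponds to the stable range theorem of Bass \cite{Bas64}, and Theorem \ref{ThPolynomial} to Suslin's theorem on unimodular rows over polynomial rings \cite{Sus77}. The substitution argument which ends the proof of Theorem \ref{ThPolynomial} is borrowed from the elementary solutions of Serre's problem by Suslin and Vaserstein, see \cite[Chapter III]{Lam06}. The invariant behind Proposition \ref{PropSharp} is a variant of the degree of \cite{SC26}; for rows, the use of real spheres goes back at least to \cite{Vas71}.

The results on rows cannot simply be quoted, because $\AC$-transformations do not act linearly on our row, and because an $\M$-transformation does not allow a component to act on itself. The first difficulty is dealt with in Lemma \ref{LemOperations}, the second in Lemma \ref{LemSelf}.

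Section \ref{SecGACC1} contains the proofs of Theorems \ref{ThStable} and \ref{ThPolynomial}, of Proposition \ref{PropSharp} and of Corollary \ref{CorQuestion}. Theorem \ref{ThRank} and its corollaries are proved in Section \ref{SecGACC2}.

From now on we set
$$q=d^2-1,\qquad E=E_d(R).$$
For an ideal $I$ of $R$, we denote by $E(I)$ the normal closure in $E$ of the matrices $e_{ij}(a)$ with $a\in I$. Note that $E(I+J)=E(I)E(J)$. The height of an ideal is the infimum of the heights of the primes which contain it, so that the unit ideal has infinite height.

\section{The conjecture in the sense of \cite{BLM05}}\label{SecGACC1}

We first translate the problem into the language of ideals. The \emph{level} $\lambda(\gamma)$ of $\gamma=(\gamma_{ij})\in\GL_d(R)$ is the smallest ideal modulo which $\gamma$ is a scalar matrix. We shall rely on the following classical results.

\begin{lemma}\label{LemNormal}
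Let $R$ be a ring and let $d\ge3$.
\begin{itemize}
\item[$(i)$] \cite{Sus77} For every ideal $I$, the group $E(I)$ is normal in $\GL_d(R)$.
\item[$(ii)$] \cite{Wil72, Gol73, Vas81} A subgroup of $\GL_d(R)$ which is normalized by $E$ and contains $\gamma$ also contains $E(\lambda(\gamma))$.
\end{itemize}
\end{lemma}

We call $\gb\in\GL_d(R)^n$ \emph{unimodular} if $\lambda(g_1)+\dots+\lambda(g_n)=R$. Let $E\le G\le \GL_d(R)$. A vector of $G$ normally generates $G$ if and only if it is unimodular and its image normally generates $G/E$. Indeed, Lemma \ref{LemNormal} shows that these conditions are sufficient, and the first is necessary because $e_{12}(1)$ is not scalar modulo any proper ideal.

Set
$$I_i(\gb)=\sum_{j\ne i}\lambda(g_j).$$
A \emph{level transformation} replaces a component $g_i$ of $\gb$ with an element of the coset $g_iE(I_i(\gb))=E(I_i(\gb))g_i$. By Lemma \ref{LemNormal}, this is an $\M$-transformation in any group $G$ as above which contains the $g_j$. It is reversible, and it preserves unimodularity and the class of $\gb$ modulo $E$. We write $\gb\approx\hb$ if $\gb$ and $\hb$ are related by finitely many level transformations. A ring homomorphism carries unimodular vectors to unimodular vectors and level transformations to level transformations.

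Next we choose generators of $\lambda(\gamma)$ which can be modified one at a time. Put
$$\delta_1=\gamma_{11}^d-\det\gamma,\qquad \delta_l=\gamma_{ll}-\gamma_{11}\quad(2\le l\le d-1).$$
For $1\le l\le d-1$, the \emph{$l$-th block} is the list
$$\delta_l,\quad \gamma_{l,l+1},\dots,\gamma_{ld},\quad \gamma_{l+1,l},\dots,\gamma_{dl}.$$
Writing the blocks one after the other, we obtain $q$ functions $f_1(\gamma),\dots,f_q(\gamma)$. Those other than the $\delta_l$ are called \emph{off-diagonal}. The last two are $f_{q-1}=\gamma_{d-1,d}$ and $f_q=\gamma_{d,d-1}$. Let $\lambda_m(\gamma)$ be the ideal generated by $f_1(\gamma),\dots,f_m(\gamma)$, with $\lambda_0(\gamma)=0$.

Suppose that $f_m$ lies in the $l$-th block. The \emph{$m$-th operation}, with parameter $a$ or parameters $a,b$, replaces $\gamma$ with
$$
\gamma'=\begin{cases}
\gamma\, e_{l,l+1}(a)\,e_{l+1,l}(b)&\text{if } f_m=\delta_l,\\
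\gamma\, e_{lj}(a)&\text{if } f_m=\gamma_{lj},\ j>l,\\
e_{jl}(a)\,\gamma&\text{if } f_m=\gamma_{jl},\ j>l.
\end{cases}
$$

\begin{lemma}\label{LemOperations}
With the above notation, the following hold.
\begin{itemize}
\item[$(i)$] The entry $\gamma_{ll}$ is invertible modulo $(\delta_1,\delta_l)$, and $\lambda_q(\gamma)=\lambda(\gamma)$.
\item[$(ii)$] We have $\lambda_{m-1}(\gamma')=\lambda_{m-1}(\gamma)$.
\item[$(iii)$] If $f_m$ is off-diagonal, then $f_m(\gamma')=f_m(\gamma)+a\gamma_{ll}$. Moreover, for every $p\in R$, the parameter $a$ can be chosen in $pR$ so that $f_m(\gamma)+p\in\lambda_m(\gamma')$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$. Modulo $(\delta_1,\delta_l)$ we have $\gamma_{ll}^d=\det\gamma$, which is a unit. Every $f_m$ vanishes on scalar matrices, so $\lambda_q(\gamma)\subset\lambda(\gamma)$. Modulo $\lambda_q(\gamma)$, the matrix $\gamma$ is diagonal with entries $\zeta,\dots,\zeta,\eta$, where $\zeta$ is a unit and $\zeta^d=\zeta^{d-1}\eta$. Hence it is scalar.

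$(ii)$. No operation changes the determinant. If $f_m=\delta_l$, only the columns $l$ and $l+1$ change. The earlier functions which are affected are the pairs $(\gamma_{il},\gamma_{i,l+1})$ with $i<l$, and each pair is multiplied by an invertible matrix. If $f_m=\gamma_{lj}$, only the column $j$ changes. The earlier functions which are affected are the $\gamma_{ij}$ with $i<l$. Each becomes $\gamma_{ij}+a\gamma_{il}$, where $\gamma_{il}$ is an earlier function which is not affected. The case $f_m=\gamma_{jl}$ is the same, with rows in place of columns.

$(iii)$. The formula is clear. By $(i)$, there is $v\in R$ with $v\gamma_{ll}\equiv1$ modulo $\lambda_{m-1}(\gamma)$. Take $a=pv$ and use $(ii)$.
\end{proof}

Taking $m=q$ and $p=1-f_q(\gamma)$, we get in particular:
\begin{equation}\label{EqUnit}
\text{for every }\gamma\text{ there is }a\in R\text{ such that }\lambda(e_{d,d-1}(a)\gamma)=R.
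\end{equation}

For $\gb\in\GL_d(R)^n$ with $n\ge2$, we set
$$J(\gb)=\lambda_{q-1}(g_1)+I_1(\gb).$$
This ideal is generated by all the $nq$ elements $f_m(g_i)$ except $f_q(g_1)$. The next lemma shows that all of it may be used to modify $f_q(g_1)$, including the part which comes from $g_1$ itself.

\begin{lemma}\label{LemSelf}
For every $a\in J(\gb)$, four level transformations lead from $\gb$ to $(e_{d,d-1}(a)g_1,g_2,\dots,g_n)$.
\end{lemma}

\begin{proof}
Write $e=e_{d,d-1}$ and $a=a_1+a_2$ with $a_1\in\lambda_{q-1}(g_1)$ and $a_2\in I_1(\gb)$. The first transformation replaces $g_2$ with $g_2'=e(a_1)g_2$. Modulo $\lambda(g_2)+\lambda(g_2')$, the matrix $e(a_1)=g_2'g_2^{-1}$ is scalar. Hence $a_1=b+b'$ with $b\in\lambda(g_2)$ and $b'\in\lambda(g_2')$.

The second transformation replaces $g_1$ with $g_1'=e(b')g_1$. By Lemma \ref{LemOperations}.$ii$, we still have $a_1\in\lambda_{q-1}(g_1')$. So a third transformation restores $g_2$. As $a_2+b\in I_1(\gb)$, a fourth one replaces $g_1'$ with $e(a_2+b)g_1'=e(a)g_1$.
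\end{proof}

We also need to make $J(\gb)$ as large as its number of generators allows.

\begin{proposition}\label{PropPosition}
Let $R$ be Noetherian, let $n\ge2$ and let $\gb\in\GL_d(R)^n$ be unimodular. After $n+1$ level transformations, the ideal $J(\gb)$ has height at least $nq-1$.
\end{proposition}

We first show how Theorem \ref{ThStable} follows.

\begin{proof}[Proof of Theorem \ref{ThStable}]
We prove that two unimodular vectors $\gb$ and $\hb$ which are congruent modulo $E$ are related by $3n+11$ level transformations. Since $nq-1>\dim R$, Proposition \ref{PropPosition} brings us to $J(\gb)=R$. By Lemma \ref{LemSelf} and \eqref{EqUnit}, four more transformations give $\lambda(g_1)=R$. We treat $\hb$ likewise. This uses $2(n+5)$ transformations in all.

A component of level $R$ allows us to move any other component freely within its coset modulo $E$. By \eqref{EqUnit}, we can thus give $g_2$ the level $R$. We then replace $g_1$ with $h_1$, and finally $g_i$ with $h_i$ for $2\le i\le n$. This uses $n+1$ further transformations.
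\end{proof}

Proposition \ref{PropPosition} rests on the following form of prime avoidance.

\begin{lemma}\label{LemAvoid}
Let $\gamma\in\GL_d(R)$, let $I$ be an ideal of $R$ and let $1\le m\le q$.
\begin{itemize}
\item[$(i)$] Let $P$ be a finite set of pairwise incomparable primes containing $\lambda_{m-1}(\gamma)$, none of which contains $I+(f_m(\gamma))$. Then there is $\gamma'\in\gamma E(I)$ such that $\lambda_{m-1}(\gamma')=\lambda_{m-1}(\gamma)$ and $f_m(\gamma')$ lies in no member of $P$.
\item[$(ii)$] Assume that $R$ is Noetherian. Let $\fa$ be an ideal such that every prime containing $\fa$ but not $I$ has height at least $h$. Then there is $\gamma'\in\gamma E(I)$ such that every prime containing $\fa+\lambda_m(\gamma')$ but not $I$ has height at least $h+m$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$. Let $\fp\in P$ contain $f_m(\gamma)$. Then $I\not\subset\fp$, so the product $K$ of $I$ and of the other members of $P$ is not contained in $\fp$. The $m$-th operation with parameters in $K$ preserves $\lambda_{m-1}(\gamma)$, the coset $\gamma E(I)$, and the reduction of $\gamma$ modulo each other member of $P$. It is therefore enough to find such an operation with $f_m(\gamma')\notin\fp$, and to treat the primes in turn.

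Let $f_m$ lie in the $l$-th block. By Lemma \ref{LemOperations}.$i$ we have $\gamma_{ll}\notin\fp$. If $f_m$ is off-diagonal, any $a\in K\setminus\fp$ will do. If $f_m=\delta_l$, then
$$\gamma'_{ll}=\gamma_{ll}+bc,\qquad\text{where } c=\gamma_{l,l+1}+a\gamma_{ll}.$$
Choose $a\in K$ with $c\notin\fp$. If $l\ge2$, then $\gamma_{11}$ does not change and any $b\in K\setminus\fp$ will do. If $l=1$, we need $(\gamma_{11}+bc)^d\ne\det\gamma$ in the domain $R/\fp$. If this domain is infinite, then so is the non-zero image of $Kc$, and at most $d$ values of $bc$ are excluded. If it is finite, then it is a field and we choose $b\in K$ with $\gamma_{11}+bc\in\fp$.

$(ii)$. We use induction on $m$, the statement being trivial for $m=0$. So assume that $\gamma$ satisfies the conclusion for $m-1$. Apply $(i)$ to the set $P$ of those minimal primes over $\fa+\lambda_{m-1}(\gamma)$ which do not contain $I$. A prime containing $\fa+\lambda_m(\gamma')$ but not $I$ contains a member of $P$, and the inclusion is strict because of $f_m(\gamma')$. Its height is thus at least $h+m$.
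\end{proof}

\begin{proof}[Proof of Proposition \ref{PropPosition}]
We apply Lemma \ref{LemAvoid}.$ii$ repeatedly, keeping the name $\gb$ for the current vector. This vector is always unimodular.

First modify $g_2$, with $\fa=0$, $I=I_2(\gb)$ and $m=q$. No prime contains both $\lambda(g_2)$ and $I_2(\gb)$, so $\lambda(g_2)$ now has height at least $q$.

Then modify $g_1$, with $\fa=0$, $I=I_1(\gb)$ and $m=q-1$. A prime containing $I_1(\gb)$ contains $\lambda(g_2)$ and has height at least $q$. So every prime containing $\lambda_{q-1}(g_1)$ now has height at least $q-1$.

Finally, for $i=2,\dots,n$ in this order, modify $g_i$ with $I=\lambda(g_1)$, $m=q$ and
$$\fa=\lambda_{q-1}(g_1)+\lambda(g_2)+\dots+\lambda(g_{i-1}).$$
After step $i$, every prime containing $\fa+\lambda(g_i)$ but not $\lambda(g_1)$ has height at least $iq-1$. For $i=n$ this is the assertion, because no prime contains both $J(\gb)$ and $\lambda(g_1)$.
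\end{proof}

We turn to polynomial rings. We shall use Suslin's monic polynomial theorem \cite[Chapter III, Section 3]{Lam06}. It states that if $A$ is Noetherian of finite dimension, $k\ge1$, and $J$ is an ideal of $R=A[x_1,\dots,x_k]$ of height greater than $\dim A$, then one can write $R=B[t]$, where $B$ is a polynomial ring over $A$ in $k-1$ variables, in such a way that $J$ contains a monic polynomial in $t$.

\begin{proof}[Proof of Theorem \ref{ThPolynomial}]
The first assertion is the case $A=\Z$ of the second. Let $R=A[x_1,\dots,x_k]$. We show by induction on $k$ that every unimodular $\gb\in E^n$ satisfies $\gb\approx(e_{12}(1),1,\dots,1)$. For $k=0$, this was established in the proof of Theorem \ref{ThStable}. Let $k\ge1$.

\emph{Step 1: monic polynomials.} By Proposition \ref{PropPosition}, we may assume that $J(\gb)$ has height at least $nq-1>\dim A$. Write $R=B[t]$ so that $J(\gb)$ contains a monic polynomial $p_0$. We use Lemma \ref{LemOperations}.$iii$ three times, each time with $p$ a monic polynomial of degree larger than that of $f_m(\gamma)$, so that $f_m(\gamma)+p$ is monic.

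First take $\gamma=g_1$, $m=q$ and $p=t^jp_0$ with $j$ large. This operation is achieved by level transformations thanks to Lemma \ref{LemSelf}. Now $\lambda(g_1)$ contains a monic polynomial. Next take $\gamma=g_2$, $m=q-1$ and $p\in\lambda(g_1)$. This is a level transformation, after which $\lambda_{q-1}(g_2)$ contains a monic polynomial. Last, take $\gamma=g_1$, $m=q-1$ and $p\in\lambda(g_2)$. We may therefore assume that $\lambda_{q-1}(g_1)$ and $\lambda_{q-1}(g_2)$ both contain monic polynomials.

\emph{Step 2: elimination of $t$.} Let $\fm$ be a maximal ideal of $B$. We claim that there are $\hb\approx\gb$ and $c\in B\setminus\fm$ such that $c\in\lambda(h_1)\cap\lambda(h_2)$.

The quotient of $R$ by $\lambda_{q-1}(g_1)+\fm R$ is a finite-dimensional algebra over $B/\fm$. So the primes containing this ideal form a finite set $P$ of maximal ideals. By unimodularity, none of them contains $I_1(\gb)+(f_q(g_1))$. By Lemma \ref{LemAvoid}.$i$, a level transformation replaces $g_1$ with a matrix $h_1$ such that
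$$\lambda_{q-1}(h_1)=\lambda_{q-1}(g_1),\qquad \lambda(h_1)+\fm R=R.$$
Since $\lambda(h_1)$ contains a monic polynomial, $R/\lambda(h_1)$ is integral over the image of $B$. If $\lambda(h_1)\cap B$ were contained in $\fm$, the lying-over theorem would give a prime containing $\lambda(h_1)+\fm R$. Hence there is $c_1\in\lambda(h_1)\cap B$ with $c_1\notin\fm$. The same argument, applied to the second component of $(h_1,g_2,\dots,g_n)$, gives $h_2$ and $c_2$. The claim holds with $\hb=(h_1,h_2,g_3,\dots,g_n)$ and $c=c_1c_2$.

\emph{Step 3: substitution.} For $b\in R$, let $\gb(b)$ be the image of $\gb$ under the $B$-algebra endomorphism $t\mapsto b$ of $R$. Set
$$\fc=\{c\in B : \gb(b)\approx\gb(b')\text{ whenever } b,b'\in R \text{ and } b-b'\in cR\}.$$
By transitivity of $\approx$, this is an ideal of $B$. Let $\fm$, $\hb$ and $c$ be as in Step 2, and let $b-b'\in cR$. Write $h_i$ as a product of elementary matrices. Their entries at $b$ and at $b'$ are congruent modulo $cR$, so $h_i(b')\in h_i(b)E(cR)$. As the substitutions fix $c$, we have $c\in\lambda(h_1(b))$ and $c\in\lambda(h_2(b'))$. The first inclusion allows us to replace $h_i(b)$ with $h_i(b')$ for all $i\ge2$. The second then allows us to replace $h_1(b)$ with $h_1(b')$. Thus
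$$\gb(b)\approx\hb(b)\approx\hb(b')\approx\gb(b'),$$
which means that $c\in\fc$.

So $\fc$ lies in no maximal ideal of $B$, and $1\in\fc$. In particular $\gb=\gb(t)\approx\gb(0)$. The latter is a unimodular vector of $E_d(B)$, to which the induction hypothesis applies.
\end{proof}

The rest of this section is devoted to the negative results.

\begin{proof}[Proof of Proposition \ref{PropSharp}]
Let $H=\SL_d(\R)$, let $N=nq=\dim H^n$, and let $\one$ be the identity of $H^n$. Denote the matrix units by $\varepsilon_{ij}$. The matrices $\varepsilon_{ij}$ with $i\ne j$, together with the matrices $e_{i+1,i}(1)\,\varepsilon_{i,i+1}\,e_{i+1,i}(-1)$ with $i<d$, form a basis $X_1,\dots,X_q$ of the space of trace zero matrices. The product $\prod_j(1+y_jX_j)$ lies in $E_d(\Z[y_1,\dots,y_q])$ and defines a map $\R^q\to H$ which is a local diffeomorphism at $0$. Taking $n$ copies in separate variables, we get a vector $\gb$ of $E_d(\Z[y_1,\dots,y_N])$ and a map $\R^N\to H^n$. Choose a multiple $r$ of $6$ so large that this map embeds the closed ball of radius $1/r$, and that $\one$ is the only vector of scalar matrices in the image of the ball. Let $S$ be the boundary sphere.

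The polynomial $s=\sum_{i,m}f_m(g_i)^2$ has no zero on $S$. Put
$$R=\Z[r^{-1},y_1,\dots,y_N,s^{-1}]\big/\big(y_1^2+\dots+y_N^2-r^{-2}\big).$$
This ring has dimension at most $N$. It maps to the ring of continuous real functions on $S$, and hence contains $\Z[1/6]$. Since $s$ is a unit, the image of $\gb$ in $E^n$ is unimodular.

Each unimodular $\hb\in E^n$ defines a continuous map $S\to H^n\setminus\{\one\}$. Call $\hb$ \emph{inessential} if this map kills the fundamental class of $S$ in integral homology. This property depends only on the $\AC$-class of $\hb$. Indeed, a Nielsen transformation composes the map with a homeomorphism of $H^n\setminus\{\one\}$. An element of $E$ defines a map $S\to H$ which is homotopic to the constant $1$, as one sees by scaling the entries of its elementary factors. Hence conjugating a component changes the map by a homotopy in $H^n\setminus\{\one\}$.

The constant vector $(e_{12}(1),1,\dots,1)$ is inessential. The manifold $H^n$ is connected and not compact, so its homology in degree $N$ vanishes. By the exact sequence of the pair $(H^n,H^n\setminus\{\one\})$, the boundary of an embedded ball around $\one$ is not homologous to zero in $H^n\setminus\{\one\}$. So $\gb$ is not inessential.
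\end{proof}

\begin{proof}[Proof of Corollary \ref{CorQuestion}]
Let $R$ be given by Proposition \ref{PropSharp} for $n=2$, with inequivalent normally generating pairs $(g_1,g_2)$ and $(h_1,h_2)$ of $E$. Let $G\le\GL_d(R)$ be generated by $E$ and the scalar matrices $2$ and $3$. Taking determinants shows that $G=E\times\Z^2$, and so $\Gab=G/E=\Z^2$. The pairs $(2g_1,3g_2)$ and $(2h_1,3h_2)$ normally generate $G$, whence $w(G)=2$. They have the same image in $\Gab$, while their projections to $E$ are not $\AC$-equivalent. Thus $G$ does not satisfy $\GACC{1}$.

Let $n\ge3$. All generating $n$-vectors of $\Z^2$ are Nielsen equivalent. So two normally generating $n$-vectors of $G$ become congruent modulo $E$ after a Nielsen transformation. Since $nq\ge 2q+2\ge\dim R+2$, they are $\AC$-equivalent by Theorem \ref{ThStable}.
\end{proof}

\section{The conjecture in the sense of \cite{BM93}}\label{SecGACC2}

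We show here that the hypothesis of Theorem \ref{ThStable} is automatic when $n\ge\rk(G)$.

\begin{lemma}\label{LemDimension}
Let $R$ be a ring and let $E\le G\le\GL_d(R)$. If $G$ is generated by $n$ elements, then $n\ge2$, the ring $R$ is finitely generated, and
$$\dim R\le (n-1)q+1.$$
\end{lemma}

\begin{proof}
Let $\gb$ be a generating $n$-vector. As $G$ is not Abelian, $n\ge2$. As $G$ contains every $e_{12}(a)$, the ring $R$ is generated by the entries of the $g_i^{\pm1}$.

Let $\fp$ be a prime of $R$, let $L$ be the fraction field of $R/\fp$ and let $L_0$ be its prime field. The dimension of the finitely generated domain $R/\fp$ exceeds the transcendence degree of $L$ over $L_0$ by at most one. So it suffices to show that this degree is at most $(n-1)q$.

For a word $v\in F_n$, consider the regular function $\tau_v=\tr(v)\tr(v^{-1})$ on the algebraic variety $\GL_d^n$ over $L_0$. It is invariant under the action of $\operatorname{PGL}_d\times\GL_1^n$ by simultaneous conjugation and rescaling of the components. The vectors which generate the full matrix algebra form a dense open subset. Their stabilizers are finite, because the rescaling factors must be $d$-th roots of unity, and these factors determine the conjugation. So their orbits have dimension $q+n$. It follows that the image of any map $(\tau_{v_1},\dots,\tau_{v_j})$ has dimension at most $nd^2-(q+n)=(n-1)q$. Hence any $(n-1)q+1$ of the functions $\tau_v$ are algebraically dependent over $L_0$, and so are their values at $\gb$ in $L$.

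Let $a\in R$. The matrix $e_{12}(a-d)e_{21}(1)$ belongs to $G$, and both it and its inverse have trace $a$. Thus $a^2=\tau_v(\gb)$ for some word $v$. So $L$ is algebraic over the field generated by the $\tau_v(\gb)$, which proves the bound.
\end{proof}

Two known results will complete the proof of Theorem \ref{ThRank}. Bak \cite{Bak91} proved that $\SL_d(R)/E_d(R)$ is nilpotent when $d\ge3$ and $R$ is Noetherian of finite dimension. Guyot \cite{Guy18} proved that finitely generated soluble groups satisfy $\GACC{1}$.

\begin{proof}[Proof of Theorem \ref{ThRank}]
By Lemma \ref{LemDimension}, we have $n\ge2$, the ring $R$ is Noetherian, and $nq\ge\dim R+q-1\ge\dim R+2$. By Bak's theorem, $G/E$ is soluble. Its abelianization is $\Gab$, because $E$ is perfect. Let $\gb$ and $\hb$ be normally generating $n$-vectors of $G$ with $\AC$-equivalent images in $\Gab$. By Guyot's theorem, their images in $G/E$ are $\AC$-equivalent. Lifting the transformations to $G$, we may assume that $\gb$ and $\hb$ are congruent modulo $E$. Theorem \ref{ThStable} then applies.
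\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFree}]
Two normally generating $n$-vectors of $F_n$ map to bases of $\Z^n$, and these are Nielsen equivalent. So their images in $\Gab$ are Nielsen equivalent. As $n\ge\rk(G)$, Theorem \ref{ThRank} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRecalcitrance}]
Let $n=\rk(G)$. A normally generating $n$-vector has finite recalcitrance if and only if it is $\AC$-equivalent to a generating vector \cite{BM93}.

Suppose that $G\to\Gab$ is coessential. Then each normally generating $n$-vector has the same image in $\Gab$ as some generating $n$-vector, and the two are $\AC$-equivalent by Theorem \ref{ThRank}.

For the converse we argue as in \cite[Section 3]{Guy18}. Suppose that $G$ satisfies $\GACC{2}$, and let $\gb\in G^n$ lift a given generating $n$-vector of $\Gab$. As $G/E$ is soluble, it is normally generated by the image of $\gb$. By \eqref{EqUnit}, we can choose the lift $\gb$ to be unimodular. It then normally generates $G$, and so it is $\AC$-equivalent to a generating vector $\hb$. Some Nielsen transformation takes the image of $\hb$ in $\Gab$ to that of $\gb$. Applying it to $\hb$ gives a generating lift. For $n'>n$, all generating $n'$-vectors of $\Gab$ are Nielsen equivalent, so they lift as well.

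Finally, let $G=E$. Any two $n$-vectors are then congruent modulo $E$, and the bound on $\rec(G)$ follows from Lemma \ref{LemDimension} and Theorem \ref{ThStable}.
\end{proof}

\end{document}
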